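# Seiberg duality on all branches of Chern-Simons quivers and the s-rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-classical vacuum of a three-dimensional $\mathcal N=2$ Chern-Simons quiver is a piecewise linear path in the space of Fayet-Iliopoulos parameters, with a quiver representation at each bend. We show that Seiberg duality is a mutation performed at every point of this path. For any quiver with superpotential, and any node without adjoint matter, it gives a bijection between the electric and magnetic vacua which obey the s-rule. Higgs branches are mapped isomorphically, and pure Chern-Simons sectors are mapped by level/rank duality. The dual rank, the contact terms and the monopole singlets all follow from one exchange relation. As an application we give the ranks and levels of the $Y^{p,q}(\mathbb{CP}^2)$ quivers in all of their infinitely many duality frames, and we relate their s-rule to the Drézet–Le Potier inequality.

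## 1 Introduction

Seiberg duality [1] has three-dimensional versions for unitary gauge groups with any Chern-Simons (CS) level and any numbers of quarks and antiquarks [2, 3, 4]. The dual rank depends on the level, CS terms are generated for the flavor group, and extra singlets appear at special levels.

Closset [5] explained part of this pattern with D-branes. A probe D2-brane moves on a Calabi-Yau threefold fibered over a line, and the duality is a *double* mutation of fractional branes, one on each half-line. The argument applies to chiral quivers for cones with one exceptional divisor. It matches one branch of vacua, the geometric branch, and it gives the dual non-abelian levels. The dual rank was checked only in examples, and the abelian CS terms and the singlets were not accounted for.

Xie [6] then identified the rules for ranks and levels with tropical cluster transformations, and conjectured that a negative rank in any frame breaks supersymmetry. Closset and Khlaif [7] matched the Higgs, topological and hybrid vacua across the duality for a single gauge group with only fundamental matter, away from some special levels. We know of no corresponding result for quivers.

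In this paper we prove such a result, Theorem 1. It allows any quiver and polynomial superpotential, and arbitrary ranks, levels, mixed levels, Fayet-Iliopoulos (FI) terms and real masses. The two mutations of [5] are replaced by one mutation for each point $x$ of the line. It is a left or a right mutation according to the sign of the effective FI parameter at $x$, and a level/rank duality where that parameter crosses zero. The theorem concerns the one-loop vacuum equations, with the s-rule imposed. It is not a proof of the infrared duality itself.

Several ingredients are known. Mutation of representations is developed in [8, 9], and its effect on stability conditions in [10]. The paths we use resemble the broken lines of [11]. Our exchange relation is a piecewise linear analogue of the relation between dual sets of Bethe roots [12]. The dual Lagrangian is that of [4].

Section 2 reviews the vacuum equations. In section 3 we state and prove the main result. In section 4 we apply it to the $Y^{p,q}(\mathbb{CP}^2)$ theories. One computation is left to the Appendix.

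## 2 Chern-Simons quivers and their vacua

### 2.1 One-loop vacuum equations

Consider a quiver with gauge group $\prod_i U(N_i)$, levels $k_i$, antisymmetric adjacency matrix $A$, and a polynomial single-trace superpotential $W$. An arrow $a:i\to j$ is a chiral field $X_a:V_i\to V_j$, where $V_i=\mathbb C^{N_i}$. It has a real mass $m_a$, and these masses add up to zero around each term of $W$. The effective levels
$$k_{i,\pm}=k_i\pm\tfrac12(AN)_i$$
are integers.

Let $\sigma_i$ be the real adjoint scalars, and $B_i=\operatorname{Tr}\sigma_i$. We allow additional $U(1)$ vector multiplets, with scalars $u$. We also allow singlets $T$, which do not appear in $W$ and whose real masses $m_T$ are affine functions of $(B,u)$. Flavors are included in this setup: a $U(1)$ node is frozen by a coupling $uB_i$.

The one-loop prepotential is
$$F=\tfrac12\sum_i k_i\operatorname{Tr}\sigma_i^2+F_{\rm ab}(B,u)+\tfrac14\sum m|m| .\tag{2.1}$$
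Here $F_{\rm ab}$ is a quadratic polynomial containing the mixed levels and FI terms. The last sum runs over the real masses of all chiral components. For $X_a$ these are $\sigma_{i\alpha}-\sigma_{j\beta}+m_a$.

For an abelian scalar $s$ we write
$$\mathcal D_s=\partial_s\Big(F_{\rm ab}+\tfrac14\sum_T m_T|m_T|\Big)-\sum_T|T|^2\,\partial_s m_T .$$
Let $V_i(x)$ be the eigenspace of $\sigma_i$ with eigenvalue $x$, and let $\rho_i(x)$ be its dimension. We regard $\rho_i$ as a measure on $\mathbb R$. Then $\varphi_i(x)=\frac12\sum_\alpha|x-\sigma_{i\alpha}|$ satisfies $\partial_x^2\varphi_i=\rho_i$. The effective FI parameters are the functions
$$\theta_i(x)=\mathcal D_{B_i}+k_ix+\sum_{a:i\to j}\varphi_j(x+m_a)-\sum_{a:j\to i}\varphi_j(x-m_a).\tag{2.2}$$
The semi-classical vacuum equations [13, 14] read
$$\mathcal D_u=0,\qquad m_TT=0,\tag{2.3}$$
$$X_aV_i(x)\subset V_j(x+m_a),\qquad \partial W=0,\qquad \sum_{a:i\to\,\cdot}X_a^\dagger X_a-\sum_{a:\,\cdot\to i}X_aX_a^\dagger=\theta_i(\sigma_i).\tag{2.4}$$

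A *Coulomb configuration* $\mathcal C=(\rho_i,u,|T|^2)$ is a solution of (2.3). Its *Higgs branch* $\mathcal H(\mathcal C)$ is the space of solutions of (2.4) modulo gauge transformations. We do not record dual photons or the phases of singlets. A *vacuum* is a configuration together with a point of its Higgs branch.

### 2.2 $\theta$-stability and broken lines

The first two conditions in (2.4) define an $\mathbb R$-graded representation $V$ of the quiver with relations. Give a graded subrepresentation $L$ the weight $\sum_{i,x}\theta_i(x)\dim L_i(x)$. We call $V$ *semistable* if it has weight zero and no subrepresentation has positive weight.

By King's theorem, which also holds for real weights [15], $\mathcal H(\mathcal C)$ is the GIT quotient of the semistable locus by $\prod_{i,x}GL(V_i(x))$. We give all such spaces their reduced structure.

The vector $\boldsymbol\theta(x)$ traces out a piecewise linear path, with slopes $\boldsymbol k_\pm$ as $x\to\pm\infty$. Without real masses, its slope jumps by $A\boldsymbol\rho(x)$ at $x$, and a $\boldsymbol\theta(x)$-semistable representation sits there. The geometric branch of [5] is the special path
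$$\boldsymbol\theta(x)=\boldsymbol\theta_\pm|x|\quad(\pm x>0),\qquad \boldsymbol\theta_\pm=\pm\boldsymbol k_\pm .\tag{2.5}$$

## 3 Seiberg duality as a pointwise mutation

### 3.1 The magnetic theory

We dualize a node $0$ which carries no adjoint field. Two-cycles through it are allowed. We exclude only a node with no quarks and $k_0=0$. We abbreviate $\theta_0,\rho_0,\varphi_0,k_{0,\pm}$ by $\theta,\rho,\varphi,k_\pm$, and we write $[x]_+=\max(x,0)$.

We may assume that $B_0$ enters $F_{\rm ab}$ and the $m_T$ only through a term $vB_0$ in $F_{\rm ab}$, with $v$ an affine function of the other abelian scalars. If this fails, introduce two abelian multiplets $v,\tilde v$, replace $B_0$ by $\tilde v$ in $F_{\rm ab}$ and $m_T$, and add $v(B_0-\tilde v)$. The two new equations determine $v$ and $\tilde v$, so the vacua are unchanged. (Compare the extra $U(1)$ in Nii's duality [16].)

The quarks of node $0$ become massless at the points
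$$y_{\rm in}=\sigma_{i\alpha}+m_a\quad(a:i\to0),\qquad y_{\rm out}=\sigma_{j\beta}-m_b\quad(b:0\to j).$$
Let $\nu_{\rm in},\nu_{\rm out}$ be the counting measures of these points, and $\mathcal P$ the union of their supports. Their total masses are $s_1,s_2$. Their first moments are $B_{\rm in},B_{\rm out}$, and their second moments are $C_{\rm in},C_{\rm out}$. With $\Phi_{\rm in}=\frac12\sum|x-y_{\rm in}|$, and similarly for $\Phi_{\rm out}$, we have
$$\theta(x)=v+k_0x+\Phi_{\rm out}(x)-\Phi_{\rm in}(x).\tag{3.1}$$
Near $\pm\infty$ this equals $k_\pm x+\xi_\pm$, where $\xi_\pm=v\mp\frac12(B_{\rm out}-B_{\rm in})$. Its sign there is $\epsilon_\pm=\pm\operatorname{sign}k_\pm$ if $k_\pm\neq0$, and $\epsilon_\pm=\operatorname{sign}\xi_\pm$ otherwise.

Collect the arrows at node $0$ into maps $\alpha:V_{\rm in}\to V_0$ and $\beta:V_0\to V_{\rm out}$, where
$$V_{\rm in}(x)=\bigoplus_{a:i\to0}V_i(x-m_a),\qquad V_{\rm out}(x)=\bigoplus_{b:0\to j}V_j(x+m_b).$$
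Denote the other arrows by $Y$. Then $W=\tilde W(M,Y)$ with $M=\beta\alpha$. As in [9], define $\gamma=\partial\tilde W/\partial M:V_{\rm out}\to V_{\rm in}$. It preserves the grading. The F-terms are
$$\partial_Y\tilde W=0,\qquad \alpha\gamma=0,\qquad\gamma\beta=0.\tag{3.2}$$

The magnetic theory has elementary mesons $M$, with real masses $m_a+m_b$. It has reversed arrows $\alpha':V_{\rm out}\to V_0'$ and $\beta':V_0'\to V_{\rm in}$, with opposite real masses. Its superpotential is $\tilde W(M,Y)-\operatorname{Tr}M\beta'\alpha'$, which gives
$$\partial_Y\tilde W=0,\qquad\beta'\alpha'=\gamma,\qquad M\beta'=0,\qquad\alpha'M=0.\tag{3.3}$$
The dual node has level $-k_0$, coupling $-vB_0'$, and rank
$$N_0'=\tfrac12\big(s_1+s_2+|k_+|+|k_-|\big)-N_0 .\tag{3.4}$$
Finally, the prepotential contains the additional terms
$$\Delta F=\tfrac12\ell_{\rm in}C_{\rm in}+\tfrac12\ell_{\rm out}C_{\rm out}+\tfrac12v(B_{\rm in}+B_{\rm out})-\tfrac14\epsilon_+\xi_+^2+\tfrac14\epsilon_-\xi_-^2,\tag{3.5}$$
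where
$$\ell_{\rm out}=\tfrac12k_0+\tfrac14(|k_+|-|k_-|),\qquad \ell_{\rm in}=\tfrac12k_0-\tfrac14(|k_+|-|k_-|).$$

When $k_\pm=0$, the corresponding term $\mp\frac14\xi_\pm|\xi_\pm|$ is not polynomial. It is the one-loop term of a new singlet $T_\pm$ of real mass $\mp\xi_\pm$, which we include in the theory. When $k_\pm\ne0$ we set $T_\pm=0$.

This is the dual theory of [4]. Indeed, setting $y_{\rm in}=m_A$ and $y_{\rm out}=-m_A$ in (3.5) gives the axial and topological contact terms in equations (3.32), (3.39) and (3.45) of that paper.

### 3.2 The exchange relation and the s-rule

Fix all the Coulomb data except $\rho$, $\rho'$ and $|T_\pm|^2$. This fixes $\theta$, and the dual node has $\theta_0'=-\theta$.

A *plateau* is a component $J$ of $\mathbb R\setminus\mathcal P$ on which $\theta$ vanishes identically. It is a Coulomb branch of node $0$, and it has at least one finite endpoint. An unbounded plateau exists at $\pm\infty$ exactly when $k_\pm=\xi_\pm=0$.

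We impose two standard non-perturbative restrictions, which we call the *plateau conditions*.

- In either theory, a plateau carries at most one eigenvalue of the dualized node. Instantons lift the other configurations [17].
- In the magnetic theory, an unbounded plateau carries no eigenvalue. This is the F-term of $T_\pm$, which couples linearly to the dual monopole [2, 4].

Let $t_J$ be the distance from the eigenvalue in $J$ to the boundary of $J$, and let $t_J=0$ if $J$ is empty of eigenvalues. For an unbounded plateau of the magnetic theory we set $t_J=|T_\pm|^2$ instead. Define
$$d(x)=\min\big(\operatorname{dist}(x,\partial J),\,t_J\big)\quad\text{for }x\in J,$$
and $d(x)=0$ off the plateaus. The *exchange relation* is the identity of measures
$$\boxed{\ \rho+\rho'=\tfrac12\big(\nu_{\rm in}+\nu_{\rm out}+\partial_x^2|\theta|\big)-\partial_x^2d\ }\tag{3.6}$$

Since $\partial_x^2\theta=\nu_{\rm out}-\nu_{\rm in}$, away from the plateaus this says
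$$\rho(x)+\rho'(x)=\begin{cases}\nu_{\rm out}(x)&\theta(x)>0,\\ \nu_{\rm in}(x)&\theta(x)<0,\\ \tfrac12\big(\nu_{\rm in}(x)+\nu_{\rm out}(x)+|\kappa_+|+|\kappa_-|\big)-o(x)&\theta(x)=0.\end{cases}\tag{3.7}$$
Here $\kappa_\pm$ are the right and left slopes of $\theta$ at $x$, and $o(x)$ counts the plateaus ending at $x$ with $t_J>0$. The first two lines are the right and left mutations.

On a bounded plateau, (3.6) reflects the eigenvalue about the midpoint. On an unbounded one, it trades the electric eigenvalue for $|T_\pm|^2$. In both cases $t_J$ is preserved. Hence either side of the duality determines $d$, and then determines the other side.

We call a vacuum *admissible* if it satisfies the plateau conditions and, for all $x$,
$$\operatorname{rk}\gamma(x)\le\rho'(x)\quad\text{(electric)},\qquad\operatorname{rk}M(x)\le\rho(x)\quad\text{(magnetic)},\tag{3.8}$$
where the right-hand sides are computed from (3.6). Admissible vacua form a closed subvariety $\mathcal H^{\rm ad}(\mathcal C)\subset\mathcal H(\mathcal C)$.

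Condition (3.8) is the s-rule. We will see that it holds automatically where $\theta(x)\ne0$. Where $\theta(x)=0$, the D-term $\beta^\dagger\beta=\alpha\alpha^\dagger$ leaves an unbroken group $U(\hat n)$, with $\hat n=\rho-\operatorname{rk}M$. Of its quarks, $\operatorname{rk}M$ flavors are eaten and $\operatorname{rk}\gamma$ flavors get a superpotential mass. This leaves
$$e_1=\nu_{\rm in}-\operatorname{rk}M-\operatorname{rk}\gamma,\qquad e_2=\nu_{\rm out}-\operatorname{rk}M-\operatorname{rk}\gamma$$
massless antiquarks and quarks. By (3.7), condition (3.8) becomes
$$\hat n+o(x)\le\tfrac12\big(e_1+e_2+|\kappa_+|+|\kappa_-|\big).\tag{3.9}$$
So the unbroken SQCD sector, together with the eigenvalues on its Coulomb branches, must have a dual of non-negative rank. For a pure CS sector this is the familiar bound $\hat n\le|\kappa|$.

SQCD violating (3.9) is expected to break supersymmetry, except for $U(N_f+1)_0$ with $N_f$ flavors, whose moduli space is quantum-deformed [4, 17]. We make no claim about inadmissible solutions.

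**Theorem 1.** *If $N_0'<0$, the electric theory has no admissible vacuum. If $N_0'\geq0$, the relation (3.6) is a bijection between the electric configurations $\mathcal C$ and the magnetic configurations $\mathcal C'$ which support admissible vacua. For each such pair:*

*(a) there is an isomorphism of complex varieties $\mathcal H^{\rm ad}(\mathcal C)\cong\mathcal H^{\rm ad}(\mathcal C')$, which preserves the traces of all closed loops in $M$ and $Y$;*

*(b) the prepotentials agree, $F(\mathcal C)=F'(\mathcal C')$.*

We prove the bijection and (a) in the next two subsections, and (b) in the Appendix.

### 3.3 Matching the Coulomb data

Let $f$ be a continuous piecewise linear function, equal to $a_\pm x+b_\pm$ near $\pm\infty$. Let $\langle f\rangle$ be the average of these two affine functions. Then
$$\int\partial^2f=a_+-a_-,\qquad\int x\,\partial^2f=b_--b_+,\qquad\tfrac12\int|x-z|\,\partial^2f(z)=f(x)-\langle f\rangle(x).$$
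These identities hold for affine functions and for $|x-z|$, and therefore in general.

Apply them to $g=\frac12|\theta|-d$, noting that $d(\pm\infty)=|T_\pm|^2$. The total mass of (3.6) is
$$N_0+N_0'=\tfrac12(s_1+s_2)+\tfrac12(|k_+|+|k_-|).$$
*This derives the rank rule (3.4) for every quiver.* Admissibility implies $\rho'\ge0$, so the first claim of the theorem follows. The other two identities give
$$B_0+B_0'=\tfrac12(B_{\rm in}+B_{\rm out})-\tfrac12\epsilon_+\xi_++\tfrac12\epsilon_-\xi_-+|T_+|^2-|T_-|^2,\tag{3.10}$$
$$\varphi+\varphi'=\tfrac12(\Phi_{\rm in}+\Phi_{\rm out})+g-\langle g\rangle,\tag{3.11}$$
where
$$\langle g\rangle(x)=\tfrac14(|k_+|-|k_-|)\,x+\tfrac14(\epsilon_+\xi_++\epsilon_-\xi_-)-\tfrac12\big(|T_+|^2+|T_-|^2\big).$$

Now compute the contribution of $\Delta F$ and $T_\pm$ to the magnetic D-terms, treating $v$, $y_{\rm in}$ and $y_{\rm out}$ as independent variables.

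The contribution of the derivative with respect to $v$ is the right-hand side of (3.10). Adding the derivative of $-vB_0'$ gives $B_0$, which is the electric value. Thus all the terms that arise through $v$ agree in the two theories. In particular the equations $\mathcal D_u=0$ are equivalent. The equations $m_{T_\pm}T_\pm=0$ say that $T_\pm\ne0$ requires an unbounded plateau. We conclude that (3.6) pairs up the configurations which satisfy the plateau conditions and have $\rho,\rho'\geq0$.

The derivatives with respect to one point $y=y_{\rm out}$, or one point $y=y_{\rm in}$, contribute respectively
$$\tfrac12(v+k_0y)+\langle g\rangle(y),\qquad\tfrac12(v+k_0y)-\langle g\rangle(y).\tag{3.12}$$
The change of matter content also affects (2.2).

- For an arrow $b:0\to j$, the old quark, the new quark and the mesons change $\theta_j(x)$ by $(\varphi+\varphi'-\Phi_{\rm in})(y)$, where $y=x-m_b$.
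- For an arrow $a:j\to0$, they change it by $-(\varphi+\varphi'-\Phi_{\rm out})(y)$, where $y=x+m_a$.

Add these to (3.12), and use (3.11) and (3.1). The terms $\langle g\rangle$ cancel, and we are left with $\frac12\theta+g$ and $\frac12\theta-g$. Therefore, for $j\ne0$,
$$\theta_j'(x)=\theta_j(x)+\sum_{b:0\to j}\big([\theta]_+-d\big)(x-m_b)-\sum_{a:j\to0}\big([-\theta]_+-d\big)(x+m_a).\tag{3.13}$$
If $x$ is an eigenvalue of $\sigma_j$, the arguments on the right lie in $\mathcal P$, where $d=0$. So (3.13) is the usual mutation of stability parameters, applied point by point.

This computation can be read backwards. Requiring (3.10) and (3.13) fixes the derivatives of $\Delta F$. The contact terms and the singlets are thus dictated by the exchange relation.

### 3.4 Matching the Higgs branches

Fix a pair $(\mathcal C,\mathcal C')$ as above. We show that both Higgs branches are quotients of the same space.

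Suppose that the electric representation is semistable. If $\theta(x)>0$, then $\beta(x)$ is injective, since its kernel is a subrepresentation. If $\theta(x)<0$, then $\alpha(x)$ is surjective, since otherwise replacing $V_0(x)$ by its image gives a subrepresentation of positive weight. In the same way, semistability in the magnetic theory makes $\alpha'(x)$ surjective for $\theta(x)>0$, and $\beta'(x)$ injective for $\theta(x)<0$. By (3.2), (3.3) and (3.7), these conditions imply (3.8) wherever $\theta(x)\neq0$.

Let $R$ and $R'$ be the varieties of graded solutions of (3.2) and (3.3) which satisfy (3.8) and these injectivity and surjectivity conditions.

Let $Z$ be the variety of graded maps $(Y,M)$ satisfying
$$\partial_Y\tilde W=0,\qquad M\gamma=0,\qquad\gamma M=0,\qquad\operatorname{rk}M(x)\le\rho(x),\qquad\operatorname{rk}\gamma(x)\le\rho'(x),$$
together with a subspace $U(x)$ for each $x\in\mathcal P$ with $\theta(x)\ne0$, such that
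$$\begin{aligned}\theta(x)>0:&\qquad\operatorname{im}M\subset U\subset\ker\gamma\subset V_{\rm out}(x),&&\dim U=\rho(x),\\ \theta(x)<0:&\qquad\operatorname{im}\gamma\subset U\subset\ker M\subset V_{\rm in}(x),&&\dim U=\rho'(x).\end{aligned}$$

There is a map $R\to Z$, with $M=\beta\alpha$ and $U=\operatorname{im}\beta$ or $\ker\alpha$. There is a map $R'\to Z$, with $U=\ker\alpha'$ or $\operatorname{im}\beta'$. Both are surjective. A preimage is obtained by taking the following spaces, with the maps induced by $M$, $\gamma$, inclusion and projection:

| | $\theta(x)>0$ | $\theta(x)<0$ | $\theta(x)=0$ |
|---|---|---|---|
| $V_0(x)$ | $U$ | $V_{\rm in}/U$ | $\operatorname{im}M\oplus\mathbb C^{\rho-\operatorname{rk}M}$ |
| $V_0'(x)$ | $V_{\rm out}/U$ | $U$ | $\operatorname{im}\gamma\oplus\mathbb C^{\rho'-\operatorname{rk}\gamma}$ |

The dimensions are correct by (3.7), and the F-terms follow from the conditions defining $Z$.

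These maps are good quotients by $\prod_xGL(V_0(x))$ and $\prod_xGL(V_0'(x))$ respectively. To see this, first ignore the F-terms and (3.8). For $\theta(x)\neq0$, the quotient of the pairs $(\alpha,\beta)$ is a vector bundle over the Grassmannian of subspaces $U$, and the quotient map is a principal bundle. For $\theta(x)=0$, the first fundamental theorem of invariant theory identifies the quotient with the matrices $\beta\alpha$ of rank at most $\rho(x)$. The same holds for $(\alpha',\beta')$. Finally, in characteristic zero a good quotient restricts to a good quotient of any closed invariant subvariety onto its image.

It remains to compare stability. Let $L=(L_j(x))_{j\ne0}$ be a family of subspaces preserved by $Y$ and $M$. It is also preserved by $\gamma$, whose components are polynomials in $Y$ and $M$. The electric and magnetic subrepresentations extending $L$ are given by the choices
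$$\alpha(L_{\rm in})\subset L_0\subset\beta^{-1}(L_{\rm out}),\qquad\alpha'(L_{\rm out})\subset L_0'\subset\beta'^{-1}(L_{\rm in}).$$
Such choices always exist, and every subrepresentation arises in this way.

Let $h(L)$ and $h'(L)$ be the largest weights among these extensions. Node $0$ contributes to them as follows at the point $x$:

| | $\theta(x)>0$ | $\theta(x)<0$ |
|---|---|---|
| to $h$ | $\theta\dim(U\cap L_{\rm out})$ | $\theta\,(\dim L_{\rm in}-\dim(U\cap L_{\rm in}))$ |
| to $h'$ | $-\theta\,(\dim L_{\rm out}-\dim(U\cap L_{\rm out}))$ | $-\theta\dim(U\cap L_{\rm in})$ |

It contributes nothing where $\theta(x)=0$. Thus the contribution of node $0$ to $h-h'$ is
$$\sum_x\Big([\theta(x)]_+\dim L_{\rm out}(x)-[-\theta(x)]_+\dim L_{\rm in}(x)\Big).$$
By (3.13), the other nodes contribute exactly the opposite amount. Hence $h(L)=h'(L)$, and this number depends only on $L$ and on the point of $Z$.

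For $L=(V_j)_{j\ne0}$, the number $h(L)$ is the weight of the whole representation, in either theory. So in both theories semistability means that $h$ vanishes on this family and is non-positive on all the others. The two semistable loci are therefore the preimages of the same open set $Z^{ss}\subset Z$.

Taking quotients in stages, both $\mathcal H^{\rm ad}(\mathcal C)$ and $\mathcal H^{\rm ad}(\mathcal C')$ are categorical quotients of $Z^{ss}$ by $\prod_{j\ne0,\,x}GL(V_j(x))$. They are thus canonically isomorphic, and in particular one is empty if and only if the other is. Loops in $M$ and $Y$ are functions on $Z$, so their traces are preserved. This proves the bijection and part (a).

### 3.5 Consequences and remarks

**Topological sectors.** Suppose that $\theta$ has no zero in $\mathcal P$ and no plateau. Its zeros $x$ are then simple, with slopes $\kappa_x$. Elsewhere the maps to $Z$ are principal bundles, so the unbroken gauge groups of two dual vacua are
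$$H\times\prod_xU(\rho(x)),\qquad H\times\prod_xU(|\kappa_x|-\rho(x)),$$
with the same $H$.

Turn on small scalars in the Cartan subalgebra of $H$. This preserves (3.6) near $\mathcal P$, because $H$ preserves the subspaces $U$. Near a zero we have $\theta(z)=\kappa_xz+\lambda_x$, with $\lambda_x$ affine in these scalars. If $z$ and $z'$ denote the eigenvalues near the zeros, then
$$F=\hat F+\sum_{x,z}\big(\tfrac12\kappa_xz^2+\lambda_xz\big),\qquad F'=\hat F'-\sum_{x,z'}\big(\tfrac12\kappa_xz'^2+\lambda_xz'\big),$$
where $\hat F$ and $\hat F'$ are independent of $z$ and $z'$. The proof of (b) uses only (3.6), so we may apply it at $z=z'=-\lambda_x/\kappa_x$. This gives
$$\hat F'=\hat F-\tfrac12\sum_x\operatorname{sign}(\kappa_x)\,\lambda_x^2 .$$
The last term is precisely the contact term of the level/rank duality $U(n)_\kappa\leftrightarrow U(|\kappa|-n)_{-\kappa}$. The effective CS terms of the two vacua, including all mixed levels, are therefore related by one level/rank duality at each zero of $\theta$.

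For example, take $n_f$ massless fundamentals, with $k_0>n_f/2$ and a constant $v>0$. Then $\theta(0)>0$, and $\theta$ has one zero, of slope $k_-$. The theorem maps
$$\operatorname{Gr}(j,n_f)\times U(N_0-j)_{k_-}\ \longleftrightarrow\ \operatorname{Gr}(n_f-j,n_f)\times U(k_--N_0+j)_{-k_-},$$
which is a matching of the type found in [7].

**The double mutation.** On the path (2.5), $\theta$ has a constant sign on each half-line. We then recover the two mutations of [5]. The asymptotic slopes of (3.13) give, in any vacuum,
$$\theta'_{0,\pm}=-\theta_{0,\pm},\qquad\theta'_{j,\pm}=\theta_{j,\pm}+n_{0j}[\theta_{0,\pm}]_+-n_{j0}[-\theta_{0,\pm}]_+ ,\tag{3.14}$$
where $n_{ij}$ is the number of arrows from $i$ to $j$.

**Sequences of dualities.** The magnetic theory is again of the type considered in section 2, so the theorem can be iterated. A pair of fields with a superpotential mass cancels in (2.1) and (2.2). When the F-terms express such pairs as polynomials in the other fields, as they do in section 4, removing them does not change the vacua.

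We say that a vacuum *survives* if its successive images are admissible along every sequence of dualities. By Theorem 1, a negative rank in any frame leaves no surviving vacuum. This is a semi-classical form of the criterion conjectured in [6].

## 4 $Y^{p,q}(\mathbb{CP}^2)$ geometry, exceptional bundles and the s-rule

The $dP_0$ quiver has an infinite tree of duality frames, and the theories at the first level were tabulated in [5]. We now treat the whole tree.

We use the following standard facts [18, 19]. A frame corresponds to a helix of exceptional bundles $E_n$ on $\mathbb{CP}^2$, with $E_{n+3}=E_n(3)$. Their slopes $\mu_n$ increase with $n$, and we denote their ranks by $r_n$. There are $3r_{n+2}$ arrows from node $n$ to node $n+1$, with $n$ taken modulo 3. Dualizing node $0$ replaces $E_0$ by a bundle $E'$ with $\mu_1<\mu_{E'}<\mu_2$ and
$$\operatorname{ch}E'+\operatorname{ch}E_0=3r_2\operatorname{ch}E_1,\qquad\operatorname{ch}E'+\operatorname{ch}E_3=3r_1\operatorname{ch}E_2.\tag{4.1}$$
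Every exceptional bundle is reached from the helix $\mathcal O(n)$. It is stable, it is determined by its slope, and its discriminant is
$$\Delta_E=\tfrac12\mu_E^2-\operatorname{ch}_2(E)/r_E=\tfrac12(1-r_E^{-2}).$$

### 4.1 Dual theories in all frames

The theories of [14] are labelled by integers $N,p,q,n_0,n_1$. We take $0<q<3p$, $-q\le n_0\le2q$ and $0\le3n_1-n_0\le3p-q$. Define
$$q_-=q,\qquad q_+=3p-q,\qquad\tau_-=-\frac{n_0}{q_-},\qquad\tau_+=-\frac{3n_1-n_0}{q_+},$$
$$\boldsymbol b(\tau)=\big(-1-\tau+3[\tau]_+,\ 0,\ \tau+3[-1-\tau]_+\big).$$
Label the nodes $1,2,3$ by $\mathcal O,\mathcal O(1),\mathcal O(2)$. The three windows in Table 1 of [5] then combine into
$$\boldsymbol N=N(1,1,1)+\tfrac13\sum_\pm q_\pm\boldsymbol b(\tau_\pm),\qquad\boldsymbol\theta_\pm=\tfrac13q_\pm A\,\boldsymbol b(\tau_\pm),\tag{4.2}$$
with $\boldsymbol k=\frac12(\boldsymbol\theta_+-\boldsymbol\theta_-)$.

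For an exceptional bundle $E$, let $w\in[0,3)$ be $\mu_E-\tau$ modulo 3, and set
$$f_\tau(E)=r_E\big(\Delta_E+\tfrac12w(3-w)\big).\tag{4.3}$$

**Theorem 2.** *In every duality frame, the node labelled by $E$ has rank*
$$N_E=r_EN_*+\tfrac13\sum_\pm q_\pm f_{\tau_\pm}(E),\qquad N_*=N-p+\tfrac16\sum_\pm q_\pm\tau_\pm(1+\tau_\pm).\tag{4.4}$$
*The levels are given by $\boldsymbol\theta_\pm=\frac13q_\pm A\boldsymbol f_{\tau_\pm}$, where $A$ is the adjacency matrix of the frame and $\boldsymbol f_\tau$ lists the values of $f_\tau$ on its three bundles.*

*Proof.* In the initial frame, substitution in (4.3) gives
$$\boldsymbol f_\tau=\big(1-\tfrac12\tau(1+\tau)\big)(1,1,1)+\boldsymbol b(\tau),\qquad-2\le\tau\le1.$$
The claim is then (4.2).

For the induction, consider
$$\Lambda(E)=r_E\big(\Delta_E+\tfrac12(\mu_E-\tau)(3-\mu_E+\tau)\big)=-\operatorname{ch}_2+(\tau+\tfrac32)c_1-\tfrac12\tau(\tau+3)\,r_E .$$
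This is linear in $\operatorname{ch}E$. Moreover $f_\tau(E)=\max_n\Lambda(E(3n))$, and the maximum is attained exactly at the twists with slope in $[\tau,\tau+3]$.

Write $f_n=f_\tau(E_n)$ and $f'=f_\tau(E')$. Twisting (4.1) and maximizing gives
$$3r_2f_1\le f_0+f',\qquad3r_1f_2\le f_0+f'.\tag{4.5}$$
Now twist so that $\mu_{E'}\in[\tau,\tau+3]$. Since $\mu_0<\mu_{E'}<\mu_3=\mu_0+3$, one of $\mu_0,\mu_3$ lies in this interval too. The corresponding inequality in (4.5) is then an equality. As $(A\boldsymbol f)_0=3r_2f_1-3r_1f_2$, we obtain
$$f_0+f'=\max(3r_2f_1,3r_1f_2)=\tfrac12(3r_2f_1+3r_1f_2)+\tfrac12|(A\boldsymbol f)_0| .\tag{4.6}$$

Multiply (4.6) by $\frac13q_\pm$ at $\tau=\tau_\pm$ and sum over the two signs. Then add $N_*$ times the identity $r_0+r_{E'}=3r_1r_2$. The result is the rank rule (3.4) for the ranks (4.4).

The dual quiver has $3r_2$ arrows $1\to0$, $3r_1$ arrows $0\to2$, and $3r_{E'}$ arrows $2\to1$. Using (4.6) we find $(A'\boldsymbol f')_0=-(A\boldsymbol f)_0$ and
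$$(A'\boldsymbol f')_1=(A\boldsymbol f)_1+3r_2[(A\boldsymbol f)_0]_+,\qquad(A'\boldsymbol f')_2=(A\boldsymbol f)_2-3r_1[-(A\boldsymbol f)_0]_+ .$$
This is the level rule (3.14). $\square$

For instance, the tangent bundle has $r_E=2$ and $\mu_E=\frac32$. It gives $N_E=2N+p-n_1+[2n_0-3q]_+$, in agreement with all three entries of Table 2 of [5].

### 4.2 The number of mobile M2-branes

Assume that neither $\tau_+$ nor $\tau_-$ is the slope of an exceptional bundle. The maximizing twists in the proof above are then unique, so exactly one inequality in (4.5) is an equality. Hence no effective level vanishes in any frame.

Set the masses and FI terms to zero, and take mixed levels which annihilate $(1,1,1)$. The geometric branch with $\tilde N$ branes has $r_i$ eigenvalues of $\sigma_i$ at each of $\tilde N$ distinct points $x_a\ne0$. The remaining $N_i-\tilde Nr_i$ eigenvalues sit at $x=0$, where we take the chiral fields to vanish. The path is (2.5).

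At $x_a$ we have $\theta\ne0$, so (3.8) is automatic and $\rho'(x_a)=r_{E'}$. At $x=0$ we have $\gamma=0$, because the superpotential has no terms of degree below three once massive pairs are removed. Admissibility therefore reduces to $\rho'(0)=N_{E'}-\tilde Nr_{E'}\ge0$, and the dual vacuum has the same form.

By induction, this branch survives if and only if
$$\tilde N\le\inf_E\frac{N_E}{r_E},\tag{4.7}$$
with $N_E$ given by (4.4).

The bound (4.7) can be stronger than the value $\min_iN_i$ read off in the initial frame. For $(p,q,n_0,n_1)=(9,18,8,4)$ the initial ranks are $(N-5,N,N-4)$. Dualizing node 2 gives rank $2N-12$ with $r_E=2$, so at most $N-6$ branes are mobile.

### 4.3 The s-rule and stable sheaves

We now drop the assumption of section 4.2, and take $n_0/q=n_1/p$. Then $\tau_+=\tau_-=\tau=-n_1/p$, and (4.4) becomes
$$\frac{N_E}{r_E}=p\Big(\Delta-\big[1-\tfrac12w(3-w)-\Delta_E\big]\Big),\qquad\Delta=\frac Np+\frac{\tau(1+\tau)}2 .\tag{4.8}$$
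The supremum of the square bracket over all exceptional bundles is, by definition, the Drézet–Le Potier function $\delta_{\rm DLP}(\tau)$. Thus
$$\inf_E\frac{N_E}{r_E}=p\,\big(\Delta-\delta_{\rm DLP}(\tau)\big).\tag{4.9}$$

The theorem of [18] states that an integral class of rank $p$, slope $\tau$ and discriminant $\Delta$ has a positive-dimensional moduli space of semistable sheaves if and only if $\Delta\ge\delta_{\rm DLP}(\tau)$. Our class is integral, with $c_1=-n_1$ and Euler characteristic $p-n_1-N$. Hence *the ranks are non-negative in every duality frame exactly when this moduli space has positive dimension.*

The rank $p$ is the number of D6-branes wrapped on $\mathbb{CP}^2$ in the type IIA background [14]. The Drézet–Le Potier bound was related to the BPS spectrum of this quiver in [20]. Here it appears as the s-rule of the three-dimensional theory.

No finite set of frames suffices to test the s-rule for the whole family. Let $E$ be any exceptional bundle with $-1\le\mu_E\le0$. Choose $\tau=\mu_E$, $p=r_E^2$ and $q=2p$. Any other node is labelled by a bundle $G$ with $w=\mu_G-\mu_E\in(0,3)$. Stability and Serre duality give $\operatorname{Hom}(G,E)=\operatorname{Ext}^2(G,E)=0$, so Riemann–Roch yields
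$$0\ge\frac{\chi(G,E)}{r_Er_G}=1-\tfrac12w(3-w)-\Delta_E-\Delta_G .$$
By (4.8) this implies
$$\frac{N_G}{r_G}\ \ge\ \frac{N_E}{r_E}+p(1-2\Delta_E)=\frac{N_E}{r_E}+1 .$$
Choose the integer $N$ so that $-1\le N_E/r_E<0$. Then $E$ labels the only node in the whole tree with negative rank.

An example with $r_E=5$ is $(p,q,n_0,n_1)=(25,40,16,10)$. The initial ranks are $(N-15,N,N-10)$, with levels $(-1,-\frac12,\frac32)$. Dualizing node 2 and then node 3 gives the ranks $2N-30$ and $5N-80$. At $N=15$ the theory and its three first duals have non-negative ranks, but no vacuum survives.

## 5 Conclusions

We have extended the double mutation of [5] to a map between all the admissible semi-classical vacua of a CS quiver and those of its dual. The map needs no Calabi-Yau geometry. It explains the dual rank, the abelian CS terms and the singlets, including the cases where an effective level vanishes.

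Some questions remain open. We have not treated vacua containing a quantum-deformed $U(N_f+1)_0$ sector with $N_f>0$, for which the dual gauge theory would have rank $-1$. We have not followed the dual photons, the metrics, or the R-symmetry and gravitational contact terms. Finally, we have not shown that every surviving vacuum is a vacuum of the full quantum theory. In view of (4.9), it would be interesting to establish this for the $Y^{p,q}(\mathbb{CP}^2)$ quivers.

## A Equality of the prepotentials

Define
$$\Theta(x)=vx+\tfrac12k_0x^2+\tfrac14\sum_{\rm out}(x-y)|x-y|+\tfrac14\sum_{\rm in}(y-x)|y-x| ,$$
so that $\partial_x\Theta=\theta$. The terms of $F$ involving $\sigma_0$ are $\int\Theta\,\rho$. The terms of $F'$ involving $\sigma_0'$ are $-\int\Theta\,\rho'$. Hence
$$F-F'=\int\Theta\,(\rho+\rho')-F_M-\Delta F,\qquad F_M=\tfrac14\sum(y_{\rm in}-y_{\rm out})|y_{\rm in}-y_{\rm out}| ,$$
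where $F_M$ is the contribution of the mesons. We insert (3.6) and evaluate the three pieces.

In the first piece, the sums over pairs of points of the same type vanish by antisymmetry. This leaves
$$\tfrac12\int\Theta\,(\nu_{\rm in}+\nu_{\rm out})=\tfrac12v(B_{\rm in}+B_{\rm out})+\tfrac14k_0(C_{\rm in}+C_{\rm out})+F_M.\tag{A.1}$$

For the other two pieces we use
$$\int\Theta\,\partial^2f=\big[\Theta\,\partial f-\theta f\big]+\int f\,\partial\theta .$$
For $f=d$ this vanishes, because $\theta=0$ on the plateaus and $d$ is constant near infinity. For $f=|\theta|$ it equals $\big[\Theta\,\partial|\theta|-\frac12\theta|\theta|\big]$.

Near $\pm\infty$ we have $\Theta=\frac12k_\pm x^2+\xi_\pm x\pm\frac14(C_{\rm out}-C_{\rm in})$, and $\epsilon_\pm k_\pm=\pm|k_\pm|$. Therefore
$$\tfrac12\int\Theta\,\partial^2|\theta|=\tfrac18(|k_+|-|k_-|)(C_{\rm out}-C_{\rm in})-\tfrac14\epsilon_+\xi_+^2+\tfrac14\epsilon_-\xi_-^2.\tag{A.2}$$
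The sum of (A.1) and (A.2) is $F_M+\Delta F$. Thus $F=F'$, which proves part (b) of Theorem 1.
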